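\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\def\eps{\varepsilon}
\def\E{{\sf E}}
\def\F{{\mathbb F}}
\def\KK{\mathcal{K}}
\def\mono{\text{\sf mono}}
\def\tr{\operatorname{tr}}

\title{\bf Locally uncommon graphs:\\ optimal rates and the role of $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents\bigskip

\begin{abstract}
A graph is common if the random $2$-coloring of a large complete graph has,
asymptotically, the fewest monochromatic copies of it. Cs\'oka, Hubai and
Lov\'asz showed that for a graph containing $K_4$, the random coloring is not
even a local minimum. We determine how much can be saved. Among perturbations
with supremum norm at most $\eps$ and cut norm at most $\delta$, the largest
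saving has order $\min\{\eps^8,\eps^5\delta\}$. For every $K_4$-free graph it
is $O(\eps^2\delta^2)$. So the saving is linear in the cut norm if and only if
the graph contains $K_4$.

We also find the best constant in the bound of order $\eps^8$, and we show that
a saving of the same order is available at every graphon whose fractional part
contains $K_4$. Hence an optimal coloring for a graph containing $K_4$ is
deterministic on at least a third of all pairs.
\end{abstract}

\section{Introduction}

For graphs $F$ and $G$, let $t(F,G)$ be the probability that a random map
$V(F)\to V(G)$ is a homomorphism, and let $e(F)$ be the number of edges of $F$.
By a theorem of Goodman \cite{Good}, the triangle $F=K_3$ satisfies
\begin{equation}\label{EQ:COMMON}
t(F,G)+t(F,\overline G)\ge 2^{1-e(F)}-o(1)\qquad(|V(G)|\to\infty).
\end{equation}
The right side is the value given by a random graph of density $1/2$, and the
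graphs $F$ satisfying \eqref{EQ:COMMON} are called {\it common}. Thomason
\cite{Tho} showed that $K_4$ is not among them, contrary to a conjecture of
Erd\H{o}s. Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{JST} extended
this to all graphs with a $K_4$ subgraph.

One may restrict the competition to colorings near the random one. In terms of
graph limits, such a coloring is a graphon $(1+U)/2$ with $U$ small. For $K_4$,
small multiples of a fixed $U$ never beat the random coloring (Franek and
R\"odl \cite{FraRo}; see also \cite{Book}). Cs\'oka, Hubai and Lov\'asz
\cite{CHL} showed that this changes when the direction may vary. They proved
that {\it no graph containing $K_4$ is locally common}: for such a graph, the
random coloring is beaten by perturbations with $\|U\|_\infty$ arbitrarily
small. Their theorem gives no rate, and its converse is false, since a triangle
and a pentagon sharing a node form another graph that is not locally common.

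The version with a fixed direction was studied further by Hancock, Kr\'al',
Krnc and Volec \cite{HKKV}. Perturbations that are small in the cut norm were
treated by Lov\'asz \cite{Lov} and by Fox and Wei \cite{FoxWei} for Sidorenko's
inequality. Kr\'al', Noel, Norin, Volec and Wei \cite{KNNVW} settled the
cut norm version of local commonness for three or more colors, and left two
colors open.

Our aim is an optimal quantitative form of the theorem of Cs\'oka, Hubai and
Lov\'asz, and one that has a converse. Let $D_F(\eps,\delta)$ be the largest
relative saving over the random coloring, among perturbations with supremum
norm at most $\eps$ and cut norm at most $\delta$. Their theorem says that
$D_F(\eps,1)>0$ if $F$ contains $K_4$. We prove in Theorem \ref{THM:MAIN} that
for every graph $F$ and all $0<\eps,\delta\le1$,
\[
D_F(\eps,\delta)=
\begin{cases}
\Theta\bigl(\min\{\eps^8,\eps^5\delta\}\bigr), & \text{if $F$ contains $K_4$},\\
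O(\eps^2\delta^2), & \text{otherwise}.
\end{cases}
\]
Thus the $K_4$-free graphs are exactly those that are locally common to first
order in the cut norm. If $F$ has $k_4>0$ copies of $K_4$ and $c_4$ copies of
$C_4$, then Theorem \ref{THM:CONST} gives
\[
\limsup_{\eps\to0}\frac{D_F(\eps,1)}{\eps^8}=\frac{k_4^2}{4c_4}.
\]
The exponent of $\delta$ in the $K_4$-free case is also best possible. The
example showing this answers a question from \cite{CHL}: it is locally common
in the supremum norm, but not in the cut norm.

We then drop the assumption that the coloring to be perturbed is the random
one. By Theorem \ref{THM:ANY}, a saving of order $\min\{\eps^8,\eps^5\delta\}$
is available at every graphon $W$ for which the set $\{0<W<1\}$ contains $K_4$
with positive density. This restricts the structure of optimal colorings for
every graph containing $K_4$. Such fractional values do occur in the
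best known colorings for $K_4$, due to Even-Zohar and Feinstein \cite{EZF}.

Our constructions are variants of the quadratic form colorings of
\cite{Tho,JST}. That complete graphs give the dominant terms for these
colorings goes back to \cite{JST}. Jain, Michelen and Wei \cite{JMW} used the
same idea, over other fields as well, to show that a random graph is never a
local maximum for the density of an induced subgraph on at least three nodes.
The matching upper bounds rest on Cauchy--Schwarz estimates of the kind used in
\cite{Lov}, and on Grothendieck's theorem, which was applied to the cut norm in
\cite{AN,CZ}. We do not characterize the graphs for which the local saving is
exactly zero; see Section \ref{SEC:OPEN}.

\section{Preliminaries}

\subsection{Graph limits}

We follow \cite{Book}. Graphs are simple, and those whose densities we consider
have at least one edge and no isolated nodes. A subgraph of $F$ is thus given
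by a nonempty set of edges, and we call it {\it even} if this set has even
size. The path with three nodes is $P_3$, and $K_2$ counts as a star.

A {\it kernel} is a bounded symmetric measurable function $U$ on $[0,1]^2$, and
a {\it graphon} is a kernel with values in $[0,1]$. A symmetric function on a
finite set with the uniform measure is identified with a step kernel. We put
\[
t(H,U)=\int\prod_{ij\in E(H)}U(x_i,x_j)\,dx,\qquad
\|U\|_\square=\sup_{A,B\subseteq[0,1]}\Bigl|\int_{A\times B}U\Bigr|.
\]
A kernel is also an integral operator. We write $\|U\|_{2\to2}$ for its norm on
$L_2$, and $\|U\|_{\infty\to1}$ for the supremum of $|\langle f,Ug\rangle|$
over $|f|,|g|\le1$. Then
\[
\|U\|_\square\le\|U\|_{\infty\to1}\le\min\{4\|U\|_\square,\|U\|_{2\to2}\}.
\]
Since $t(C_4,U)$ is the sum of the fourth powers of the eigenvalues,
\begin{equation}\label{EQ:C4OP}
t(C_4,U)\le\|U\|_\infty^2\|U\|_{2\to2}^2 .
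\end{equation}

The {\it degree function} of $U$ is $d_U(x)=\int U(x,y)\,dy$, and $U$ is {\it
balanced} if $d_U=0$. In this case $t(H,U)=0$ whenever $H$ has a node of degree
$1$. Moreover, we may then subtract the means from the indicator functions of
$A$ and $B$ in the definition of the cut norm. The resulting functions have
$L_2$ norm at most $1/2$, so
\begin{equation}\label{EQ:BAL}
\|U\|_\square\le\tfrac14\|U\|_{2\to2}\qquad\text{if $U$ is balanced}.
\end{equation}

Let $\mono(F,W)=t(F,W)+t(F,1-W)$. Expanding the products gives
\begin{equation}\label{EQ:P}
\mono\Bigl(F,\frac{1+U}2\Bigr)=2^{1-e(F)}\bigl(1+p(F,U)\bigr),\qquad
p(F,U)=\sum_{H\subseteq F\text{ even}}t(H,U).
\end{equation}
For $0<\eps,\delta\le1$ we define
\[
D_F(\eps,\delta)=\sup\bigl\{-p(F,U):\ \|U\|_\infty\le\eps,\
\|U\|_\square\le\delta\bigr\}\ge0.
\]
So $F$ is common if $D_F(1,1)=0$. It is {\it locally common} if $D_F(\eps,1)=0$
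for some $\eps$, and {\it locally common in the cut norm} if $D_F(1,\delta)=0$
for some $\delta$. Implicit constants depend only on the graphs involved,
unless we say otherwise.

\subsection{Subgraph densities}

In this subsection, $U$ is a kernel with $\|U\|_\infty\le\eps\le1$, and $H$ is
a graph with $e$ edges.

\begin{lemma}\label{LEM:CS}
{\rm(a)} If $H$ is complete and $e\ge3$, then
$|t(H,U)|\le\eps^{e-2}t(C_4,U)^{1/2}$.

\smallskip

{\rm(b)} If $H$ is not complete and all its degrees are at least $2$, then
$|t(H,U)|\le\eps^{e-4}t(C_4,U)$.

\smallskip

{\rm(c)} If $H$ is not complete, $e\ge4$ and $H\ne C_4$, then
$|t(H,U)|\le\eps\bigl(t(P_3,U)+t(C_4,U)\bigr)$.
\end{lemma}

\begin{proof}
Integrating out a node of degree $j$ produces the function
\[
\phi_j(x_1,\dots,x_j)=\int U(y,x_1)\cdots U(y,x_j)\,dy .
\]
We have $\|\phi_j\|_2^2=\int\phi_2^j$ and $|\phi_2|\le\eps^2$. Hence
$\|\phi_j\|_2\le\eps^{j-2}\omega_j$, where
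\[
\omega_1=\eps\,t(P_3,U)^{1/2},\qquad \omega_j=t(C_4,U)^{1/2}\quad(j\ge2).
\]
Integrating out one node and bounding the other edges by $\eps$ proves (a).

If $H$ has nonadjacent nodes of degrees $i$ and $j$, we integrate out both, and
the Cauchy--Schwarz inequality gives
\[
|t(H,U)|\le\eps^{e-i-j}\|\phi_i\|_2\|\phi_j\|_2\le\eps^{e-4}\omega_i\omega_j.
\]
This proves (b), and also (c) for $e\ge5$. A graph with four edges other than
$C_4$ has a node of degree $1$. In that case we can take $i=1$, and (c) follows
again.
\end{proof}

The usual bound on $t(C_4,U)$ is linear in the cut norm. We need a quadratic
one, which follows quickly from Grothendieck's theorem. We use the theorem in
its factorization form (see \cite[Section 2]{Pis}): {\it every real matrix $A$
can be written as $A=D_1BD_2$, where $D_1$ and $D_2$ are diagonal,
$\tr D_1^2=\tr D_2^2=1$, and the spectral norm of $B$ satisfies}
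\[
\|B\|\le K_G\max\{f^{\sf T}Ag:\ \|f\|_\infty,\|g\|_\infty\le1\}.
\]
Here $K_G<2$ is the real Grothendieck constant.

\begin{lemma}\label{LEM:GROTH}
$t(C_4,U)\le4\eps^2\|U\|_{\infty\to1}^2$.
\end{lemma}

\begin{proof}
Averaging $U$ over the squares of an $N\times N$ grid increases neither
$\|U\|_\infty$ nor $\|U\|_{\infty\to1}$, and the averages tend to $U$ in $L_1$.
So we may assume that $U$ is given by an $N\times N$ matrix $A$. Write
$A=D_1BD_2$ as above, where now $\|B\|\le2N^2\|U\|_{\infty\to1}$. We substitute
this for the first and third factors of $A^4$. With $\|\cdot\|_{\rm F}$
denoting the Frobenius norm, we get
\[
N^4t(C_4,U)=\tr A^4=\tr\bigl((BD_2AD_1)^2\bigr)
\le\|B\|^2\,\|D_2AD_1\|_{\rm F}^2\le\eps^2\|B\|^2 .\qedhere
\]
\end{proof}

It follows that only stars and complete graphs can have densities that are
linear in the cut norm.

\begin{lemma}\label{LEM:CUT}
{\rm(a)} For every $H$, we have $|t(H,U)|\le4\eps^{e-1}\|U\|_\square$.

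\smallskip

{\rm(b)} If $H$ is neither a star nor complete, then
$|t(H,U)|\le64\eps^{e-2}\|U\|_\square^2$.
\end{lemma}

\begin{proof}
Fix all variables except the two belonging to one edge. The other edges
contribute a product of functions of one variable. So the integral over these
two variables is at most $\eps^{e-1}\|U\|_{\infty\to1}$ in absolute value,
which proves (a).

If all degrees are at least $2$, then (b) follows from Lemmas \ref{LEM:CS}(b)
and \ref{LEM:GROTH}. Otherwise, let $w$ be a node of degree $1$ with neighbor
$u$. Since $H$ is not a star, it has an edge containing neither $u$ nor $w$.
Integrating out $w$ gives the factor $d_U(x_u)$. For fixed $x_u$, we apply the
argument for (a) to the edge just found. This yields
\[
|t(H,U)|\le\|d_U\|_1\,\eps^{e-2}\|U\|_{\infty\to1}
\le\eps^{e-2}\|U\|_{\infty\to1}^2 .\qedhere
\]
\end{proof}

\subsection{Quadratic forms}

The kernel $Y$ below is a balanced version of the one used in \cite{JST}. The
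kernels $Z_\pm$ are obtained by restricting to a quadric, which controls all
complete graphs at once.

\begin{lemma}\label{LEM:KERN}
For every $s=2^{-m}$ with $m\ge2$, there are balanced kernels $Y$, $Z_+$ and
$Z_-$ with values in $[-1,1]$ and the following properties.

\smallskip

{\rm(a)} $Y$ has rank at most $s^{-2}$, $\|Y\|_{2\to2}\le s$, and
$t(K_4,Y)=-s+O(s^2)$.

\smallskip

{\rm(b)} $\|Z_\pm\|_{2\to2}\le2s+O(s^2)$, and $t(K_k,Z_\pm)=\pm s+O(s^2)$ for
each fixed $k\ge3$.
\end{lemma}

\begin{proof}
First, we may replace balance by constant degree. Suppose that $|T|\le1$,
$d_T$ is a constant $r$, and $\|T\|_{2\to2}=O(s)$, so that $r=O(s)$. Then
$T^\circ=(T-r)/(1+|r|)$ is balanced and has values in $[-1,1]$. Its rank and
operator norm are at most those of $T$. By Lemma \ref{LEM:CUT}(a), every graph
has density $O(s)$ in $T$. Expanding the product therefore gives
$t(K_k,T^\circ)=t(K_k,T)+O(s^2)$ for $k\ge3$.

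On $\F_2^{2m}$, consider the quadratic form
\[
q(x)=x_1x_2+\dots+x_{2m-1}x_{2m}+\eta(x_1^2+x_2^2),\qquad\eta\in\{0,1\}.
\]
Put $\chi=(-1)^q$ and $\sigma=(-1)^\eta$. The bilinear form
$b(x,y)=q(x+y)+q(x)+q(y)$ is nondegenerate, and $\E\chi=\sigma s$. Hence the
Fourier coefficients of $\chi$ are
\begin{equation}\label{EQ:FOURIER}
\E_x\,\chi(x)(-1)^{b(a,x)}=\chi(a)\,\E_x\,\chi(x+a)=\sigma s\chi(a).
\end{equation}

(a) Take $\sigma=-1$ and $T(x,y)=\chi(x+y)$. This kernel has constant degree,
and its $s^{-2}$ eigenvalues are $\pm s$ by \eqref{EQ:FOURIER}. For any four
vectors we have $\sum_{i<j}q(y_i+y_j)=q(y_1+y_2+y_3+y_4)$. So
$t(K_4,T)=\E\chi=-s$, and we take $Y=T^\circ$.

(b) Let $\Omega=\{x\ne0:q(x)=0\}$, so that
$|\Omega|=\frac12s^{-2}(1+\sigma s)-1$. Let $T(x,y)=(-1)^{b(x,y)}$ on $\Omega$.
Its matrix is a submatrix of a Hadamard matrix of order $s^{-2}$, and so
\[
\|T\|_{2\to2}\le s^{-1}/|\Omega|=2s+O(s^2).
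\]
Put $\mu(a)=\E_{x\in\Omega}(-1)^{b(a,x)}$. The indicator function of
$\Omega\cup\{0\}$ is $(1+\chi)/2$, so for $a\ne0$ formula \eqref{EQ:FOURIER}
gives
\[
\mu(a)=\frac{\sigma\chi(a)/(2s)-1}{|\Omega|}=O(s).
\]
This value is the same for all $a\in\Omega$, which means that $T$ has constant
degree. For $y_1,\dots,y_k\in\Omega$ we have
$\sum_{i<j}b(y_i,y_j)=q(y_1+\dots+y_k)$. By Fourier inversion,
\[
t(K_k,T)=\E\,\chi(y_1+\dots+y_k)=\sigma s\sum_a\chi(a)\mu(a)^k
=\sigma s+O(s^{k-1}),
\]
where the main term comes from $a=0$. We take $Z_\sigma=T^\circ$.
\end{proof}

By balance and Lemma \ref{LEM:CUT}(b), all three kernels satisfy
\begin{equation}\label{EQ:SMALL}
t(H,Y),\ t(H,Z_\pm)=O(s^2)\qquad\text{if $H$ is not complete}.
\end{equation}

\section{Locally common graphs}

Throughout this section and the next, $k_4$ and $c_4$ are the numbers of copies
of $K_4$ and $C_4$ in $F$. Let $\KK$ be the set of even complete subgraphs of
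$F$, and let $\kappa=|\KK|$. Each member of $\KK$ is a $K_4$ or has at least
ten edges, and $\KK$ is empty exactly when $F$ is $K_4$-free. The number
$M=2^{e(F)}$ bounds the number of subgraphs of $F$.

\begin{theorem}\label{THM:MAIN}
For every graph $F$, the following hold uniformly for $0<\eps,\delta\le1$.

\smallskip

{\rm(a)} If $F$ contains $K_4$, then
$D_F(\eps,\delta)=\Theta\bigl(\min\{\eps^8,\eps^5\delta\}\bigr)$.

\smallskip

{\rm(b)} If $F$ does not contain $K_4$, then
$D_F(\eps,\delta)=O(\eps^2\delta^2)$.
\end{theorem}

\begin{proof}
Let $\|U\|_\infty\le\eps$ and $\|U\|_\square\le\delta$. We give two lower
bounds on $p(F,U)$, and then a construction.

\begin{claim}\label{CLAIM:1}
$p(F,U)\ge-4\kappa\eps^5\delta-64M\eps^2\delta^2$.
\end{claim}

A star with $2j$ edges contributes $\int d_U^{2j}\ge0$ to \eqref{EQ:P}, and two
disjoint edges contribute $(\int U)^2\ge0$. Every other even subgraph has at
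least four edges. We apply Lemma \ref{LEM:CUT}(a) to it if it is complete, and
Lemma \ref{LEM:CUT}(b) if it is not. This proves the claim, and with it part
(b).

\begin{claim}\label{CLAIM:2}
If $F$ contains $C_4$ and $\eps\le1/(2M)$, then
\[
p(F,U)\ge(c_4-M\eps)\,t(C_4,U)+\sum_{H\in\KK}t(H,U).
\]
\end{claim}

The subgraphs with two edges contribute at least $t(P_3,U)$, and the
$4$-cycles contribute $c_4t(C_4,U)$. By Lemma \ref{LEM:CS}(c), the remaining
even subgraphs outside $\KK$ contribute at least
$-M\eps(t(P_3,U)+t(C_4,U))$. Since $M\eps\le1$, the claim follows.

Now let $F$ contain $K_4$, and suppose first that $\eps\le1/(2M)$. Claim
\ref{CLAIM:2} and Lemma \ref{LEM:CUT}(a) give $p(F,U)\ge-4\kappa\eps^5\delta$.
Using Lemma \ref{LEM:CS}(a) instead, and writing $z=t(C_4,U)^{1/2}$, we get
\begin{equation}\label{EQ:UPPER}
p(F,U)\ge(c_4-M\eps)z^2-(k_4+M\eps^4)\eps^4z
\ge-\frac{(k_4+M\eps^4)^2}{4(c_4-M\eps)}\,\eps^8 .
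\end{equation}
If $\eps>1/(2M)$, then $\min\{\eps^8,\eps^5\delta\}\ge(2M)^{-8}\delta$, and
Claim \ref{CLAIM:1} suffices. This proves the upper bound in (a).

The lower bound is the case $g_H=1$ of the next claim. The weights will be
needed in Section \ref{SEC:ANY}.

\begin{claim}\label{CLAIM:3}
Let a weight $0\le g_H\le2$ be given for each even subgraph $H$ of $F$, and
suppose that $g_Q>0$ for some copy $Q$ of $K_4$. Then there is a $\gamma>0$,
depending only on $F$ and $g_Q$, such that for all $0<\eps,\delta\le1$ we can
choose $s$ in Lemma \ref{LEM:KERN} with $\|\eps Z_-\|_\square\le\delta$ and
\[
\sum_{H\subseteq F\text{\rm\ even}}g_H\,t(H,\eps Z_-)
\le-\gamma\min\{\eps^8,\eps^5\delta\}.
\]
\end{claim}

The terms with two edges vanish, because $Z_-$ is balanced. Each $H\in\KK$ has
$t(H,Z_-)=-s+O(s^2)$, and the other terms are covered by \eqref{EQ:SMALL}. So
there is a $C\ge4$, depending only on $F$, such that
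$\|\eps Z_-\|_\square\le C\eps s$ and the sum is at most
$-g_Q\eps^6s+C\eps^4s^2$. Let $s$ be the largest power of $1/2$ with
\[
s\le\frac{g_Q}{2C}\min\Bigl\{\eps^2,\frac\delta\eps\Bigr\}.
\]
Then $s\le1/4$ and $\|\eps Z_-\|_\square\le\delta$. The sum is at most
$-g_Q\eps^6s/2$, which proves the claim with $\gamma=g_Q^2/(8C)$.
\end{proof}

When only one of the two norms is constrained, the same estimates give the
constants.

\begin{theorem}\label{THM:CONST}
Let $F$ contain $K_4$, and put $\lambda=k_4^2/(4c_4)$.

\smallskip

{\rm(a)} In the supremum norm,
\[
\frac89\lambda\le\liminf_{\eps\to0}\frac{D_F(\eps,1)}{\eps^8},\qquad
\limsup_{\eps\to0}\frac{D_F(\eps,1)}{\eps^8}=\lambda .
\]

{\rm(b)} In the cut norm,
\[
\kappa\le\liminf_{\delta\to0}\frac{D_F(1,\delta)}{\delta},\qquad
2\kappa\le\limsup_{\delta\to0}\frac{D_F(1,\delta)}{\delta}\le4\kappa .
\]
If $F$ does not contain $K_5$, then the upper limit equals $4k_4$.
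\end{theorem}

\begin{proof}
(a) The upper bound is \eqref{EQ:UPPER}. For the lower bound, take $U=\eps Y$
with
\[
s=y\,\frac{k_4\eps^2}{2c_4},\qquad \frac23\le y\le2 .
\]
Then $t(P_3,U)=0$, and $t(C_4,U)\le\eps^4s^2$ by \eqref{EQ:C4OP}. The subgraphs
with two edges contribute nothing. By Lemma \ref{LEM:CS}, the remaining even
subgraphs other than $C_4$ and $K_4$ contribute
$O(\eps^5s^2+\eps^{10}s)=O(\eps^9)$. Therefore
\begin{equation}\label{EQ:LOWER}
p(F,\eps Y)\le c_4\eps^4s^2-k_4\eps^6s+O(\eps^9)
=-(2y-y^2)\lambda\eps^8+O(\eps^9).
\end{equation}
For every small $\eps$, some $y\in[2/3,4/3]$ makes $s$ a power of $1/2$, and
then $2y-y^2\ge8/9$. Along a sequence of values $\eps\to0$ we can take $y=1$.

(b) The upper bound is Claim \ref{CLAIM:1}. By \eqref{EQ:BAL},
\eqref{EQ:SMALL} and Lemma \ref{LEM:KERN}(b),
\[
\|Z_-\|_\square\le s/2+O(s^2),\qquad p(F,Z_-)=-\kappa s+O(s^2).
\]
This gives the ratio $2\kappa$ along a sequence. Rounding $s$ down to a power
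of $1/2$ loses a factor of at most $2$ for general $\delta$. If $F$ has no
$K_5$, then $\kappa=k_4$, and we use $\|Y\|_\square\le s/4$ and
$p(F,Y)=-k_4s+O(s^2)$ instead.
\end{proof}

For example, the upper limits for $F=K_4$ are $1/12$ and $4$. We next show that
the exponent of $\delta$ in Theorem \ref{THM:MAIN}(b) cannot be improved.

\begin{prop}\label{PROP:EX}
There is a $K_4$-free graph $F$ that is locally common and satisfies
$D_F(1,\delta)=\Theta(\delta^2)$. In particular, $F$ is neither common nor
locally common in the cut norm.
\end{prop}

\begin{proof}
Let $F$ be the disjoint union of a $4$-cycle, $10$ triangles and $466$ edges,
so that $e(F)=500$. It is locally common by Claim \ref{CLAIM:2}, since $\KK$ is
empty.

Put $d=s/50$ and $U=(1-d)Z_-+d$. Then $|U|\le1$, the degree of $U$ is the
constant $d$, and $\|U\|_{2\to2}\le2s+O(s^2)$. We have
\[
\tau=t(K_3,U)=(1-d)^3t(K_3,Z_-)+d^3=-s+O(s^2),
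\]
and $t(C_4,U)\le4s^2+O(s^3)$ by \eqref{EQ:C4OP}. Every component of a subgraph
of $F$ is a path, a triangle or the $4$-cycle, and a path with $j$ edges has
density $d^j$. Collecting the terms of order $s^2$ in \eqref{EQ:P}, we obtain
\begin{align*}
p(F,U)&=\binom{500}2d^2+10\cdot497\,d\tau+\binom{10}2\tau^2+t(C_4,U)+O(s^3)\\
&\le(49.9-99.4+45+4)s^2+O(s^3)=-\tfrac12s^2+O(s^3).
\end{align*}
Since $\|U\|_\square=O(s)$, this gives the lower bound on $D_F(1,\delta)$. The
upper bound is Theorem \ref{THM:MAIN}(b).
\end{proof}

\section{Weakly locally common graphs}

A graph $F$ is {\it weakly locally common} if for every kernel $U$ we have
$p(F,\eps U)\ge0$ for all sufficiently small $\eps$. Graphs containing $K_4$
have this property \cite{CHL}. So a perturbation that beats the random coloring
must become more complicated as it gets smaller. Its rank measures this
precisely.

\begin{prop}\label{PROP:RANK}
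Let $F$ contain $K_4$. If $\|U\|_\infty\le\eps$ and $p(F,U)<0$, then the rank
of $U$ is at least $(1-O(\eps))(c_4/k_4)^2\eps^{-4}$. The exponent and the
constant $(c_4/k_4)^2$ are best possible.
\end{prop}

\begin{proof}
We may assume that $\eps\le1/(2M)$ and that $U$ has finite rank $r$. Its range
is an $r$-dimensional subspace of $L_\infty$. By John's theorem \cite{John},
this space has a Euclidean norm with
$\|f\|_\infty\le|f|\le\sqrt r\,\|f\|_\infty$. Expanding the rows of $U$ in an
orthonormal basis $\beta_1,\dots,\beta_r$ for this norm, we have almost
everywhere
\[
U(y,w)=\sum_i\alpha_i(y)\beta_i(w),\qquad
\sum_i\alpha_i(y)^2\le r\eps^2,\qquad\sum_i\beta_i(w)^2\le1.
\]

Let $H\in\KK$, and fix all variables in $t(H,U)$ except four, say $x,y,z,w$.
The edges meeting a fixed node contribute
$\eps^{e(H)-6}f_1(x)f_2(y)f_3(z)f_4(w)$, where $|f_j|\le1$. Put
\begin{align*}
A_i(x,z)&=\int U(x,y)f_2(y)\alpha_i(y)U(y,z)\,dy,\\
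B_i(x,z)&=\int U(x,w)f_4(w)\beta_i(w)U(w,z)\,dw .
\end{align*}
Apart from the factor $\eps^{e(H)-6}$, the integral over the four variables is
\[
\sum_i\int f_1(x)f_3(z)U(x,z)A_i(x,z)B_i(x,z)\,dx\,dz .
\]
With $\phi_2$ as in the proof of Lemma \ref{LEM:CS}, we have
\[
\sum_i\|A_i\|_2^2=\int\phi_2(y,y')^2f_2(y)f_2(y')
\sum_i\alpha_i(y)\alpha_i(y')\,dy\,dy'\le r\eps^2t(C_4,U),
\]
and similarly $\sum_i\|B_i\|_2^2\le t(C_4,U)$. The Cauchy--Schwarz inequality
now gives $|t(H,U)|\le\eps^{e(H)-4}\sqrt r\,t(C_4,U)$. By Claim \ref{CLAIM:2},
\[
0>p(F,U)\ge\bigl(c_4-M\eps-(k_4+M\eps^4)\eps^2\sqrt r\bigr)\,t(C_4,U),
\]
and the bound on $r$ follows.

For sharpness, fix $y<2$ close to $2$ in \eqref{EQ:LOWER}. Along a sequence of
values $\eps\to0$ we get $p(F,\eps Y)<0$, while the rank of $Y$ is at most
$s^{-2}=(2/y)^2(c_4/k_4)^2\eps^{-4}$.
\end{proof}

\section{Locally extremal graphons}\label{SEC:ANY}

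We now start from an arbitrary graphon $W$. Its {\it fractional part} is the
set $E_W=\{(x,y):0<W(x,y)<1\}$. This is the set of pairs whose color is chosen
at random when we sample from $W$. We identify it with its indicator function.

\begin{theorem}\label{THM:ANY}
Let $F$ contain $K_4$, and let $W$ be a graphon with $t(K_4,E_W)>0$. Then there
is a $\gamma=\gamma(F,W)>0$ such that for all $0<\eps,\delta\le1$, some graphon
$W'$ with $\|W'-W\|_\infty\le\eps$ and $\|W'-W\|_\square\le\delta$ satisfies
\[
\mono(F,W')\le\mono(F,W)-\gamma\min\{\eps^8,\eps^5\delta\}.
\]
\end{theorem}

By Theorem \ref{THM:MAIN}, the order of this saving is best possible for
$W=1/2$.

\begin{proof}
Put $R=\min\{W,1-W\}$. For an even subgraph $H$ of $F$, let
\[
G_H(x)=\prod_{ij\in E(H)}R(x_i,x_j)
\Bigl(\prod_{ij\in E(F)\setminus E(H)}W(x_i,x_j)
+\prod_{ij\in E(F)\setminus E(H)}\bigl(1-W(x_i,x_j)\bigr)\Bigr).
\]
Let $g_H$ be the integral of $G_H$ over $[0,1]^{V(F)}$, so that $0\le g_H\le2$.
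Fix a copy $Q$ of $K_4$ in $F$.

\begin{claim}\label{CLAIM:4}
$g_Q>0$.
\end{claim}

Let $v=|V(F)|$, and choose $L$ so that every $2$-coloring of $K_L$ contains a
monochromatic $K_{v-3}$. Consider the tuples $(y_1,y_2,y_3,z_1,\dots,z_L)$ for
which all pairs $(y_i,y_j)$ with $i\ne j$ and all pairs $(y_i,z_j)$ lie in
$E_W$. By Jensen's inequality, they form a set of measure at least
$t(K_4,E_W)^L>0$. Color a pair $ij$ according to whether $W(z_i,z_j)\ge1/2$.
For a subset of these tuples that has positive measure, the same $v-3$ indices
form a monochromatic clique.

Assign $y_1,y_2,y_3$ to three nodes of $Q$, and these $v-3$ points $z_i$ to the
other nodes of $F$. Every edge meeting one of the three nodes is mapped into
$E_W$, and this includes all edges of $Q$. The remaining edges all have
$W\ge1/2$, or all have $W<1/2$. So $G_Q>0$ on a set of positive measure, which
proves the claim.

Let $Z=Z_-$ and $\gamma$ be given by Claim \ref{CLAIM:3} for the weights $g_H$.
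With $\{\cdot\}$ denoting the fractional part of a number, define
\[
Z_N(x,y)=Z(\{Nx\},\{Ny\}),\qquad U_N=\eps RZ_N .
\]
Since $|U_N|\le\eps R$, both $W+U_N$ and $W-U_N$ are graphons within distance
$\eps$ of $W$ in the supremum norm.

Let $R_N$ be obtained by averaging $R$ over the squares of the $N\times N$
grid. On each square, $R_NZ_N$ is a rescaled copy of $Z$ multiplied by a
constant in $[0,1/2]$. Hence $\|R_NZ_N\|_\square\le\|Z\|_\square/2$. Since
$\|R-R_N\|_1\to0$, we have $\|U_N\|_\square\le\delta$ for large $N$.

When we average over the two signs, the subgraphs with an odd number of edges
cancel:
\begin{multline*}
\tfrac12\bigl(\mono(F,W+U_N)+\mono(F,W-U_N)\bigr)-\mono(F,W)\\
=\sum_{H\subseteq F\text{ even}}\eps^{e(H)}\int G_H(x)
\prod_{ij\in E(H)}Z_N(x_i,x_j)\,dx .
\end{multline*}
Replacing $G_H$ by its averages over the grid cubes of side $1/N$ changes the
integral by $o(1)$, and turns it into $g_Ht(H,Z)$. So the right side tends to
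\[
\sum_{H\subseteq F\text{ even}}g_H\,t(H,\eps Z)
\le-\gamma\min\{\eps^8,\eps^5\delta\}.
\]
For large $N$, one of the graphons $W\pm U_N$ is as required, with $\gamma/2$
in place of $\gamma$.
\end{proof}

\begin{corollary}\label{COR:ENT}
Let $F$ contain $K_4$.

\smallskip

{\rm(a)} If $W$ is a local minimum of $\mono(F,\cdot)$ in the supremum norm,
then $t(K_4,E_W)=0$. In particular, $W\in\{0,1\}$ on a set of measure at least
$1/3$.

\smallskip

{\rm(b)} If $\eta_n\to0$, then at most $2^{(2/3+o(1))\binom n2}$ graphs $G$ on
$n$ labeled nodes satisfy
$t(F,G)+t(F,\overline G)\le\min_W\mono(F,W)+\eta_n$.
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{THM:ANY} and Tur\'an's theorem, by which a
graphon with $K_4$-density $0$ has edge density at most $2/3$.

For (b) we use a theorem of Hatami, Janson and Szegedy \cite{HJS}: a class of
graphs has at most $2^{(h+o(1))\binom n2}$ members on $n$ nodes, where $h$ is
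the maximum of $\int{\rm Ent}(W(x,y))\,dx\,dy$ over the limit graphons $W$ of
the class, and ${\rm Ent}$ is the binary entropy function. Every limit of our
class minimizes $\mono(F,\cdot)$. Since ${\rm Ent}\le1$ and
${\rm Ent}(0)={\rm Ent}(1)=0$, part (a) gives $h\le2/3$.
\end{proof}

For a common graph, almost all graphs $G$ satisfy the inequality in (b) with a
suitable $\eta_n$. So (b) is another strengthening of the theorem of
\cite{JST}.

Finally, the alternative between a linear and a quadratic saving holds for
every linear combination $f$ of subgraph densities. Fix $0<\rho<1$, and expand
\[
f(\rho+U)=f(\rho)+\sum_Ha_H\,t(H,U),
\]
where $H$ runs over finitely many isomorphism types. Put
$P(z)=\sum_{j\ge1}a_{K_{1,j}}z^j$. In the next statement, the constants depend
on $f$ and $\rho$.

\begin{theorem}\label{THM:GEN}
If $a_{K_k}=0$ for all $k\ge3$, and $P\ge0$ on $[-\rho,1-\rho]$, then every
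graphon $W$ satisfies $f(W)\ge f(\rho)-O(\|W-\rho\|_\square^2)$. Otherwise
there is a $\gamma>0$ such that for all small $\delta$, some graphon $W$ with
$\|W-\rho\|_\square\le\delta$ satisfies $f(W)\le f(\rho)-\gamma\delta$.
\end{theorem}

\begin{proof}
By Lemma \ref{LEM:CUT}(b), for $U=W-\rho$ we have
\[
f(W)=f(\rho)+\int P(d_U(x))\,dx+\sum_{k\ge3}a_{K_k}t(K_k,U)
+O(\|U\|_\square^2).
\]
Since $d_U$ takes values in $[-\rho,1-\rho]$, the first assertion follows.

If $a_{K_k}\ne0$ for some $k\ge3$, choose $0<\theta\le\min\{\rho,1-\rho\}$ with
$A=\sum_{k\ge3}a_{K_k}\theta^{\binom k2}\ne0$. For one of the kernels
$U=\theta Z_\pm$ we have $f(\rho+U)=f(\rho)-|A|s+O(s^2)$, while
$\|U\|_\square=O(s)$. If $a_{K_2}\ne0$, then one of the constant kernels
$U=\pm\delta$ works.

In the remaining case, $P'(0)=0$ and $P(z)<0$ for some $z\in[-\rho,1-\rho]$.
Let $U(x,y)=z$ if $\min\{x,y\}\le\delta/2$, and $U(x,y)=0$ otherwise. Then
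$\|U\|_\square\le\delta$ and $\int P(d_U)=\delta P(z)/2+O(\delta^2)$.
\end{proof}

For instance, if $\pm f$ is the induced density of a graph with $k\ge3$ nodes,
then $a_{K_k}\ne0$, and the perturbation used above is balanced. So at every
fixed edge density, the improvement over the random graph found in \cite{JMW}
can be made linear in the cut norm.

\section{Open problems}\label{SEC:OPEN}

Does $D_F(\eps,1)/\eps^8$ converge as $\eps\to0$? The factor $8/9$ in Theorem
\ref{THM:CONST} arises because the parameter $s$ of our kernels is a power of
$1/2$. We do not know whether Lemma \ref{LEM:CS}(a) is nearly tight for $K_4$
at the intermediate scales. For graphs containing $K_5$, the upper limit in the
cut norm is determined here only up to a factor of $2$.

Theorem \ref{THM:MAIN} decides local commonness in the cut norm to first order.
It does not say which $K_4$-free graphs have $D_F(1,\delta)=0$ for small
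$\delta$, which is the problem raised in \cite{KNNVW}. By Proposition
\ref{PROP:EX}, the answer differs from the one for the supremum norm. A first
step would be to describe the graphs with $D_F(1,\delta)=o(\delta^2)$.

Can the constant $2/3$ in Corollary \ref{COR:ENT} be lowered? In particular,
can the fractional part of an optimal graphon for $K_4$ contain triangles with
positive density?

\begin{thebibliography}{99}

\bibitem{AN} N.~Alon and A.~Naor: Approximating the cut-norm via Grothendieck's
inequality, {\it SIAM J. Comput.} {\bf 35} (2006), 787--803.

\bibitem{CZ} D.~Conlon and Y.~Zhao: Quasirandom Cayley graphs, {\it Discrete
Analysis} (2017), Paper No.~6.

\bibitem{CHL} E.~Cs\'oka, T.~Hubai and L.~Lov\'asz: Locally common graphs,
arXiv:1912.02926.

\bibitem{EZF} C.~Even-Zohar and N.~Feinstein: Improved constructions for Ramsey
multiplicities, arXiv:2612.16697.

\bibitem{FoxWei} J.~Fox and F.~Wei: On the local approach to Sidorenko's
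conjecture, {\it Electron. Notes Discrete Math.} {\bf 61} (2017), 459--465.

\bibitem{FraRo} F.~Franek and V.~R\"odl: Ramsey problem on multiplicities of
complete subgraphs in nearly quasirandom graphs, {\it Graphs and Combinatorics}
{\bf 8} (1992), 299--308.

\bibitem{Good} A.W.~Goodman: On sets of acquaintances and strangers at any
party, {\it Amer. Math. Monthly} {\bf 66} (1959), 778--783.

\bibitem{HKKV} R.~Hancock, D.~Kr\'al', M.~Krnc and J.~Volec: Towards
characterizing locally common graphs, arXiv:2011.02562.

\bibitem{HJS} H.~Hatami, S.~Janson and B.~Szegedy: Graph properties, graph
limits, and entropy, {\it J. Graph Theory} {\bf 87} (2018), 208--229.

\bibitem{JST} C.~Jagger, P.~\v{S}\v{t}ov\'{\i}\v{c}ek and A.~Thomason:
Multiplicities of subgraphs, {\it Combinatorica} {\bf 16} (1996), 123--141.

\bibitem{JMW} V.~Jain, M.~Michelen and F.~Wei: The binomial random graph is a
bad inducer, arXiv:2306.13014.

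\bibitem{John} F.~John: Extremum problems with inequalities as subsidiary
conditions, in: {\it Studies and Essays Presented to R.~Courant}, Interscience
(1948), 187--204.

\bibitem{KNNVW} D.~Kr\'al', J.A.~Noel, S.~Norin, J.~Volec and F.~Wei:
Non-bipartite $k$-common graphs, {\it Combinatorica} {\bf 42} (2022), 87--114.

\bibitem{Lov} L.~Lov\'asz: Subgraph densities in signed graphons and the local
Simonovits--Sidorenko conjecture, {\it Electron. J. Combin.} {\bf 18} (2011),
P127.

\bibitem{Book} L.~Lov\'asz: {\it Large Networks and Graph Limits}, Amer. Math.
Soc., Providence, R.I. (2012).

\bibitem{Pis} G.~Pisier: Grothendieck's theorem, past and present, {\it Bull.
Amer. Math. Soc.} {\bf 49} (2012), 237--323.

\bibitem{Tho} A.~Thomason: A disproof of a conjecture of Erd\H{o}s in Ramsey
theory, {\it J. London Math. Soc.} {\bf 39} (1989), 246--255.

\end{thebibliography}
\end{document}
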